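\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=black, citecolor=black, linkcolor=black}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Admissible depth profiles for viscous shallow water]{Admissible depth profiles for the vacuum free boundary problem of the viscous Saint-Venant system}
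\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how the depth may vanish at the shoreline in the vacuum free boundary problem of the viscous Saint-Venant system. If the depth profile is doubling, which allows every power of the distance, the problem is locally well posed for every bounded initial velocity and every $C^{1,\theta}$ shoreline, in any dimension and without symmetry or compatibility conditions. For a depth vanishing like any power $\alpha\geq1$ of the distance and somewhat smoother data, the solution is classical up to the free boundary.

The doubling condition is sharp. For a log-concave profile it is necessary and sufficient for all continuous initial velocities to generate solutions in our class. Moreover, some condition on the profile is needed even for $C^\infty$ data: we give a smooth depth, decreasing monotonically to zero at the shoreline, and an arbitrarily small smooth velocity for which no solution with bounded velocity gradient exists on any time interval.
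\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous fluid which occupies a moving region $\Omega(t)\subset\R^n$, $n\geq2$, and obeys
\begin{equation}\label{vfb}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0 &\text{in }\Omega(t),\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv(\rho\,\VV\nabla u) &\text{in }\Omega(t),\\
\rho>0&\text{in }\Omega(t),\\
(\rho\,\VV\nabla u-\rho^\gamma I)N=0,\quad \mathcal V(\Gamma(t))=u\cdot N&\text{on }\Gamma(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{in }\Omega=\Omega(0).
\end{cases}
\end{equation}
Here $\Gamma(t)=\partial\Omega(t)$ has outer unit normal $N$ and normal speed $\mathcal V(\Gamma(t))$, $\gamma\geq1$, and $\VV$ is a constant symmetric linear map on $n\times n$ matrices such that
\begin{equation}\label{visc}
\VV P:P\geq c\,|P+P^T|^2\qquad\text{for some }c>0 .
\end{equation}
The viscous Saint-Venant system for shallow water, in which $\rho$ is the depth, is the case $n=\gamma=2$ with the \emph{symmetric stress}
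\[
\VV\nabla u=2\DD(u)=\nabla u+(\nabla u)^T .
\]
Condition \eqref{visc} also allows $\VV\nabla u=\nabla u$ and the stress $2\DD(u)+2(\dv u)I$ of \cite{Marche}. When $\rho_0$ vanishes on $\Gamma=\partial\Omega$, the free boundary is a vacuum boundary, or shoreline, and both the inertia and the viscosity degenerate there.

Most of the theory assumes that $\rho_0$ is comparable to a particular power of $d(x)=\mathrm{dist}(x,\Gamma)$. The physical vacuum condition $\rho_0^{\gamma-1}\sim d$ is the setting of Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM} for the Euler equations. For constant viscosity we refer to \cite{GWW} for the free boundary problem and to \cite{LWX0} for a nonexistence theorem for the Cauchy problem. For the one-dimensional shallow water equations, Ou and Zeng \cite{OZ} obtained small global strong solutions in the presence of gravity, Li, Wang and Xin \cite{LWX1} local classical solutions, and Xin, Zhang and Zhu \cite{XZZ} global classical solutions with large data. Chen, Zhang and Zhu \cite{CZZ} proved global well-posedness for spherically symmetric flows with $\rho_0\sim d^{\alpha}$, $\frac1{\gamma-1}\leq\alpha<3$. Zhang, Zhao and Zhu \cite{ZZZ} recently treated three-dimensional flows without symmetry for viscosities proportional to $\rho^\delta$ with $\delta>1$, a range which excludes \eqref{vfb}.

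The closest work, and our starting point, is the theorem of Li, Wang and Xin \cite{LWX} in two dimensions without symmetry. It gives a unique local classical solution when $\Gamma\in C^8$, $\rho_0\in H^7$, $\rho_0\sim d$, and an initial energy is finite. That energy contains eight weighted space derivatives and four time derivatives of the velocity, so it encodes compatibility conditions.

We ask which ways of vanishing are admissible for \eqref{vfb}. Throughout, $0<\theta<1$, and $\Omega$ is a bounded $C^{1,\theta}$ domain or the slab $\mathbb T^{n-1}\times(0,1)$. Let $\varphi\in C^{1,\theta}(\bar\Omega)$ be a defining function: $\varphi>0$ in $\Omega$, $\varphi=0$ on $\Gamma$, and $\nabla\varphi\neq0$ on $\{\varphi\leq2y_0\}$ for some $y_0>0$. We consider
\begin{equation}\label{profile}
\rho_0=m\,\omega(\varphi),\qquad m\in C^\theta(\bar\Omega),\quad \min m>0,
\end{equation}
where the \emph{profile} $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing and is constant on $[y_0,\infty)$. The last requirement is a normalization, since the variation of $\rho_0$ away from $\Gamma$ is carried by $m$. No continuity of $\omega$ is assumed. The profile is \emph{doubling} if
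\begin{equation}\label{doubling}
\omega(2y)\leq K\omega(y)\qquad\text{for all }y>0\text{ and some }K .
\end{equation}
Examples, given near $y=0$, are $y^\alpha$ for every $\alpha\geq0$, $y^\alpha|\log y|^\beta$ for $\alpha>0$, and $1/|\log y|$. We prove the following.
\begin{itemize}
\item For every doubling profile, \eqref{vfb} is locally well posed for all $u_0\in L^\infty(\Omega)$ (Theorem \ref{th:1}). The solution is classical up to the shoreline under assumptions much weaker than those of \cite{LWX} (Theorem \ref{th:2}).
\item For the symmetric stress and log-concave profiles, the doubling condition is also necessary (Theorem \ref{th:3} and Corollary \ref{cor}).
\item The natural statement that all smooth data with a monotone profile generate a local Lipschitz solution is false for the viscous Saint-Venant system (Theorem \ref{th:4}).
\end{itemize}

\medskip
{\underline{\emph{Methodology}.}}
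After division by $\rho_0$, the viscous term in Lagrangian coordinates contains the drift $(\omega'/\omega)(\varphi)\,(\VV Dv)\nabla\varphi$. For a doubling profile, $\omega'/\omega$ is on average at most $C/y$, so the drift scales like the second-order terms. We use this to prove a scale-invariant $L^\infty$ gradient estimate for each tangential frequency. Summation gives resolvent estimates in an algebra of functions which are H\"older continuous along the level sets of $\varphi$ and merely bounded across them. The nonlinear problem is then solved by a contraction, and no higher-order energy is needed.

Gradient estimates for the weight $y^\alpha$ under pointwise ellipticity are known \cite{DP,AFV,DJ}. They do not cover the symmetric stress or general profiles, so we prove what we need. From Dong \cite{Dong} and Dong--Jeon \cite{DJ} we take the idea of estimating the tangential derivatives and the conormal flux first. The H\"older estimates in time follow the classical argument in \cite{Lunardi}, and the Lagrangian contraction is in the spirit of Danchin \cite{Danchin}.

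For flatter profiles the drift dominates in a layer along the shoreline, where it forces
\[
\DD(v)\nabla\varphi\approx0 .
\]
As an evolution system in the variable $\varphi$, this is only weakly hyperbolic. If the level sets of $\varphi$ are parallel it loses one derivative, and this loss gives Theorem \ref{th:3}. If they form a fan of straight lines, it becomes the heat equation posed sideways, whose instability gives Theorem \ref{th:4}. The instability of weakly hyperbolic systems violating the Levi condition is classical \cite{IP}, and nonexistence theorems for nonlinear non-hyperbolic systems can be found in \cite{Metivier}. Our contribution here is to find this mechanism inside the dissipative system \eqref{vfb}.

\medskip
{\underline{\emph{Outline of the paper}.}}
Section \ref{sec:main} states the results and Section \ref{sec:pre} collects tools. Sections \ref{sec:ell} and \ref{sec:lin} contain the linear theory. Theorem \ref{th:1} is proved in Sections \ref{sec:ex} and \ref{sec:un}, and Theorem \ref{th:2} in Section \ref{sec:reg}. Sections \ref{sec:sharp} and \ref{sec:smooth} prove the nonexistence theorems and do not use Sections \ref{sec:ell}--\ref{sec:reg}.

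\section{Reformulation and Main Results}\label{sec:main}

\subsection{Fixing the domain}
Let $\eta$ be the flow of $u$ and $v=u\circ\eta$. With $(Dv)_{ij}=\partial_jv^i$, set
\[
\eta=x+\int_0^tv\,\diff s,\qquad H=\int_0^tDv\,\diff s,\qquad J=\det(I+H),\qquad A=(I+H)^{-1}.
\]
Then $\rho\circ\eta=\rho_0/J$, and \eqref{vfb} becomes
\begin{equation}\label{lag}
\begin{cases}
\rho_0\partial_tv=\dv(\rho_0\Sigma)&\text{in }\Omega\times(0,T],\\
\rho_0\Sigma\nabla\varphi=0&\text{on }\Gamma\times(0,T],\\
v=u_0&\text{on }\Omega\times\{t=0\},
\end{cases}
\end{equation}
where
\[
\Sigma=\big[\VV(Dv\,A)-(\rho_0/J)^{\gamma-1}I\big]A^T .
\]

\subsection{The class of solutions}
We write $L^2_{\rho_0}=L^2(\Omega,\rho_0\diff x)$ and $(f,g)=\int_\Omega\rho_0\,f\cdot g\,\diff x$, for vectors and matrices alike.

\begin{definition}\label{def}
A solution of \eqref{lag} on $[0,T]$ is a function $v\in C([0,T];L^2_{\rho_0})$ such that $J>0$,
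\begin{equation}\label{class}
|v|+\sqrt t\,|Dv|+J^{-1}\leq M\quad\text{in }\Omega\times(0,T]
\end{equation}
for some $M$, and, for all $\phi\in W^{1,\infty}(\Omega)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
(v(t)-u_0,\phi)+\int_0^t(\Sigma,D\phi)\,\diff s=0 .
\end{equation}
\end{definition}

The rate $t^{-1/2}$ in \eqref{class} is that of the heat equation with bounded data. The boundary condition is contained in \eqref{weak}, since $\phi$ need not vanish on $\Gamma$.

Put $\psi=\min(\varphi,y_0)$. We denote by $[F]$ the least constant such that, outside a null set,
\[
|F(p)-F(q)|\leq[F]\,|p-q|^\theta\qquad\text{whenever }\psi(p)=\psi(q).
\]
This is the H\"older seminorm along the level sets of $\varphi$ near $\Gamma$, and the full H\"older seminorm on $\{\varphi\geq y_0\}$.

\subsection{Main results on the fixed domain problem}

\begin{theorem}\label{th:1}
Assume \eqref{visc}--\eqref{doubling}. There are $c,C>0$ such that, for every $u_0\in L^\infty(\Omega)$, problem \eqref{lag} has a unique solution on $[0,T]$, $T=c(1+\|u_0\|_\infty)^{-2}$. For $0<t\leq T$,
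\begin{equation}\label{bound}
\|v\|_\infty+t^{\frac12}\|Dv\|_\infty+t^{\frac{1+\theta}2}[Dv]+t\|\partial_tv\|_\infty\leq C(1+\|u_0\|_\infty).
\end{equation}
For two such solutions, on their common interval, the left-hand side of \eqref{bound} evaluated on $v-\tilde v$ is at most $C\|u_0-\tilde u_0\|_\infty$. If $u_0\in C^{1,\theta}(\bar\Omega)$, then $Dv$ and $\sqrt t\,\partial_tv$ are bounded on $\Omega\times(0,T]$.
\end{theorem}

\begin{theorem}\label{th:2}
Assume \eqref{visc}. Let $\rho_0=m\varphi^\alpha$ with $\alpha(\gamma-1)\geq1$, $\varphi\in C^3(\bar\Omega)$, $m\in C^2(\bar\Omega)$ and $\min m>0$, and let $u_0\in C^{1,\theta}(\bar\Omega)$. Then for some $T>0$ the solution is classical up to the boundary:
\[
\partial_tv,\ Dv,\ D^2v\in C(\bar\Omega\times(0,T]).
\]
Moreover, $\VV(Dv\,A)A^T\nabla\varphi=0$ on $\Gamma\times(0,T]$.
\end{theorem}

To state the converse, define
\begin{equation}\label{hardy}
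\HH g(y)=\frac1{\omega(y)}\int_0^y\omega(y')g(y')\,\diff y',\qquad \ell=\HH1 .
\end{equation}
Thus $\ell(y)=y/(1+\alpha)$ for $\omega=y^\alpha$, and $\ell(y)\sim y^2$ for $\omega=e^{-1/y}$.

\begin{theorem}\label{th:3}
Let $\VV P=P+P^T$. Assume \eqref{profile}, with $\varphi$ and $m$ of class $C^\infty$ near some point of $\Gamma$, and
\begin{equation}\label{flat}
\liminf_{b\to0}\frac1{b^2}\int_0^b\ell(y)\,\diff y=0 .
\end{equation}
Then the set of $u_0\in C(\bar\Omega)$ for which \eqref{lag} has a solution on some time interval is meagre in $C(\bar\Omega)$.
\end{theorem}

Theorems \ref{th:1} and \ref{th:3}, together with Lemma \ref{le:doubling} below, give a characterization.

\begin{corollary}\label{cor}
Let $\VV P=P+P^T$. Assume \eqref{profile}, with $\varphi$ and $m$ smooth near $\Gamma$ and $\log\omega$ concave near $0$. Then \eqref{lag} has a local solution for every $u_0\in C(\bar\Omega)$ if and only if $\omega$ is doubling.
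\end{corollary}

\begin{theorem}\label{th:4}
Let $n=\gamma=2$ and $\VV P=P+P^T$. Let $\Omega$ and $\varphi$ be smooth, with $\Omega=\{x_2>0\}$ and $\varphi=\arctan(x_2/x_1)$ near the point $(1,0)$, and let
\[
\rho_0=\exp(-e^{1/\varphi}).
\]
There is $u_0\in C^\infty(\bar\Omega)$, vanishing to infinite order on $\Gamma$, with the following property. For every $\lambda\neq0$ and $T>0$, problem \eqref{lag} with initial velocity $\lambda u_0$ has no solution with $Dv\in L^\infty(\Omega\times(0,T))$.
\end{theorem}

\subsection{Main result on the vacuum free boundary problem}

\begin{theorem}\label{th:5}
In Theorem \ref{th:1}, $\eta(t)$ is a bi-Lipschitz map of $\Omega$ onto a $C^{1,\theta}$ domain $\Omega(t)$. The functions $\rho=(\rho_0/J)\circ\eta^{-1}$ and $u=v\circ\eta^{-1}$, extended by zero, satisfy the two equations in \eqref{vfb} in the sense of distributions across $\Gamma(t)$, and $\rho$ is comparable to $\omega(\mathrm{dist}(\cdot,\Gamma(t)))$ in $\Omega(t)$. In the setting of Theorem \ref{th:2}, $(\rho,u,\Gamma(t))$ is a classical solution of \eqref{vfb} for $t>0$, and $(\VV\nabla u)N=0$ on $\Gamma(t)$.
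\end{theorem}

\subsection{Remarks}

\begin{remark}
The data of \cite{LWX} satisfy the assumptions of Theorem \ref{th:2} with $\varphi=\rho_0$, $m=1$ and $\alpha=1$, because there $\rho_0\in H^7$ and $u_0\in H^4$. The Eulerian system in \cite{LWX} is written with the symmetric stress, while the Lagrangian system analysed there is \eqref{lag} with $\VV P=P$. Theorems \ref{th:1} and \ref{th:2} cover both. By uniqueness, our solution for $\VV P=P$ is the solution of \cite{LWX} when their assumptions hold. We do not reprove their bound on the eighth-order energy.
\end{remark}

\begin{remark}
No compatibility condition is imposed. The boundary condition in Theorem \ref{th:2} holds for $t>0$ even if $u_0$ violates it. The case $\omega(0+)>0$, in which the depth jumps to zero at the shoreline, is included in Theorem \ref{th:1}.
\end{remark}

\begin{remark}
Corollary \ref{cor} is sharp for the class of Definition \ref{def}. For $C^\infty$ velocities we do not locate the exact threshold. Doubling profiles are admissible and the depth in Theorem \ref{th:4} is not, but intermediate depths such as $e^{-1/\varphi}$ remain open for such velocities. Theorems \ref{th:3} and \ref{th:4} use the symmetric stress, and we do not know whether they hold for $\VV P=P$.
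\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Points of the half-space $\R^n_+$ are written $(x',y)$, and $D'$, $\dv'$ act in $x'$. A vector $\xi\in\R^{n-1}$ is identified with $(\xi,0)$. Constants $c,C>0$ may depend on $\Omega,\theta,\varphi,m,\omega,\VV,\gamma$.

\subsection{A consequence of log-concavity}

\begin{lemma}\label{le:doubling}
If $\log\omega$ is concave near $0$ and \eqref{flat} fails, then $\omega$ is doubling.
\end{lemma}

\begin{proof}
By concavity, $\ell(y)=\int_0^y\omega(y-r)/\omega(y)\,\diff r$ is nondecreasing near $0$. Hence $\ell(b)\geq b^{-1}\int_0^b\ell\geq cb$ for small $b$. For $W(y)=\int_0^y\omega$ this means $(\log W)'\leq1/(cy)$. So $2y\,\omega(2y)\leq W(4y)\leq CW(y)\leq Cy\,\omega(y)$ for small $y$. Away from $y=0$, \eqref{doubling} is automatic.
\end{proof}

\subsection{An equivalent form of the main equations}
We write $\Sigma=\VV Dv+\FF(Dv)$, where
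\begin{equation}\label{F}
\FF(P)=\mathcal A(H)P-\rho_0^{\gamma-1}\mathcal B(H),\qquad H=\int_0^tP\,\diff s,
\end{equation}
with $\mathcal A(H)P=\VV(PA)A^T-\VV P$ and $\mathcal B(H)=J^{1-\gamma}A^T$. The functions $\mathcal A,\mathcal B$ are real analytic on $\{\det(I+H)>0\}$, and $\mathcal A(0)=0$. Under \eqref{class} with $T\le1$ we have $|H|\leq2M\sqrt t$, and therefore
\begin{equation}\label{Fbound}
|\FF(Dv)|\leq C_M\big(|H||Dv|+\rho_0^{\gamma-1}\big)\leq C_M .
\end{equation}

\subsection{Function spaces}
Let $X=\{F\in L^\infty(\Omega):[F]<\infty\}$. It contains $C^\theta(\bar\Omega)$ and $\rho_0^{\gamma-1}$. For $t>0$, $F\in X$ and pairs $G=(f,F)\in L^\infty\times X$, set
\[
\|F\|_t=\|F\|_\infty+t^{\theta/2}[F],\qquad \|G\|_t=t^{1/2}\|f\|_\infty+\|F\|_t .
\]
The first norm is submultiplicative, and for $s\leq t$
\begin{equation}\label{compare}
\|F\|_s\leq\|F\|_t\leq(t/s)^{\theta/2}\|F\|_s,\qquad \|G\|_s\leq\|G\|_t\leq(t/s)^{1/2}\|G\|_s .
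\end{equation}
We use the same notation on $\R^n_+$, with $\psi=\min(y,y_0)$. For $\beta\in\R$, let $Y_\beta$ be the Banach space of functions on $(0,T]$ with
\[
\|F\|_{Y_\beta}=\sup_{0<t\leq T}t^\beta\Big(\|F(t)\|_t+\sup_{0<h\leq t/2}(t/h)^{3/4}\|F(t)-F(t-h)\|_h\Big)<\infty,
\]
and likewise for pairs. With constants independent of $T$,
\begin{equation}\label{Y}
\begin{gathered}
\|F_1F_2\|_{Y_{\beta+\beta'}}\leq C\|F_1\|_{Y_\beta}\|F_2\|_{Y_{\beta'}},\qquad \|F\|_{Y_{\beta+1/2}}\leq\sqrt T\|F\|_{Y_\beta},\\
\Big\|\int_0^tF\,\diff s\Big\|_{Y_{-1/2}}\leq C\|F\|_{Y_{1/2}} .
\end{gathered}
\end{equation}
The first two bounds follow directly from the definition and \eqref{compare}. For the third, $\int_0^t(t/s)^{\theta/2}s^{-1/2}\diff s\leq C\sqrt t$, and the increment over $[t-h,t]$ is at most $Cht^{-1/2}\|F\|_{Y_{1/2}}$.

\subsection{Charts and weighted Korn inequalities}\label{sub:charts}
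Cover $\bar\Omega$ by finitely many $C^{1,\theta}$ charts $\Phi$ with values in $\overline{\R^n_+}$, each of one of two kinds. Either the last component of $\Phi$ is $\varphi$ and the others are Cartesian coordinates, or the chart lies in $\{\varphi>y_0\}$ and $\Phi$ is a translation into $\{y>y_0\}$. In both cases $\psi$ becomes $\min(y,y_0)$, and $\rho_0\,\diff x$ becomes $\mu\,\omega(y)\,\diff x'\diff y$ with $0<\mu\in C^\theta$. The tensor $\VV$ becomes
\begin{equation}\label{frozen}
\AAA P=\VV(PB)B^T,\qquad B=D\Phi .
\end{equation}
By a \emph{frozen tensor} we mean \eqref{frozen} with a constant matrix $B$ such that $|B|+|B^{-1}|\leq C$. For $V=V(y)$ we write $D_\xi V=iV\otimes\xi+V'\otimes e_n$.

\begin{lemma}\label{le:korn}
Let $\AAA$ be a frozen tensor and $\omega$ any profile. For compactly supported Lipschitz $V:[0,\infty)\to\mathbb C^n$,
\begin{equation}\label{korn1}
\int_0^\infty\omega\,\AAA D_\xi V:\overline{D_\xi V}\,\diff y\geq c\int_0^\infty\omega\,(|\xi|^2|V|^2+|V'|^2)\,\diff y,
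\end{equation}
with $c$ independent of $\omega$ and $\xi$. For $v\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{korn2}
(Dv,Dv)\leq C(\VV Dv,Dv)+C(v,v).
\end{equation}
\end{lemma}

\begin{proof}
Korn's inequality on a half-space states that $\|Dv\|_{L^2}\leq C\|Dv+Dv^T\|_{L^2}$ for $H^1$ fields of bounded support, with no boundary condition; see \cite{Nitsche}. By \eqref{visc} and a linear change of the independent variable,
\[
\int_{y>a}\AAA Dv:Dv\geq c\int_{y>a}|Dv|^2\qquad\text{for every }a\geq0 .
\]
The superlevel sets of $\omega$ are half-lines. Integration over the levels gives
\begin{equation}\label{korn0}
\int_{\R^n_+}\omega\,\AAA Dv:Dv\geq c\int_{\R^n_+}\omega\,|Dv|^2 .
\end{equation}
For \eqref{korn1}, apply \eqref{korn0} to the real and imaginary parts of $\chi(\varepsilon x')e^{ix'\cdot\xi}V(y)$, with $\chi\in C_c^\infty$, and let $\varepsilon\to0$. Since $\mu$ and $B$ are continuous, \eqref{korn0} also gives $(\VV Dv,Dv)\geq c(Dv,Dv)$ for $v$ supported in a small ball. A partition of unity then gives \eqref{korn2}.
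\end{proof}

By \eqref{visc}, the matrix $\AAA^{nn}$ defined by $\AAA^{nn}b=\AAA(b\otimes e_n)e_n$ is uniformly positive definite.

\section{Elliptic Estimates}\label{sec:ell}

In Sections \ref{sec:ell}--\ref{sec:reg}, $\omega$ is doubling. Let $\Lambda=\{z\neq0:|\arg z|\leq3\pi/4\}$, so that
\begin{equation}\label{sector}
|zp+q|\geq c(|z|p+q)\qquad\text{for }z\in\Lambda,\ p,q\geq0 .
\end{equation}
In the first two subsections $\AAA$ is a frozen tensor. The constants there depend on $\omega$ only through $K$, and not on $y_0$, so they are unchanged by dilations.

\subsection{Estimates at a fixed frequency}

\begin{proposition}\label{pr:ode}
Let $z\in\Lambda$, $\xi\in\R^{n-1}$, $R=(|z|+|\xi|^2)^{1/2}$ and $f,F\in L^\infty(0,\infty)$. There is a unique $V\in W^{1,\infty}(0,\infty)$ such that
\begin{equation}\label{ode}
\Pi e_n=\HH(zV-f-i\Pi\xi),\qquad \Pi=\AAA D_\xi V+F .
\end{equation}
It satisfies
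\begin{equation}\label{ode-est}
R\|V\|_\infty+\|V'\|_\infty\leq C\big(R^{-1}\|f\|_\infty+\|F\|_\infty\big).
\end{equation}
\end{proposition}

\begin{proof}
By dilation and linearity we may take $R=1$ and $|f|+|F|\leq1$. Equation \eqref{ode} is equivalent to
\[
\mathcal Q(V,W):=\int\omega\big(zV\cdot\bar W+\AAA D_\xi V:\overline{D_\xi W}\big)=\int\omega\big(f\cdot\bar W-F:\overline{D_\xi W}\big)
\]
for all Lipschitz $W$ with compact support in $[0,\infty)$.

For $a\geq0$ let $\vartheta=e^{-\varepsilon|y-a|}$, and complete the test functions in the norm $(\int\omega\vartheta^2(|V|^2+|V'|^2))^{1/2}$. The resulting space does not depend on $a$ and contains $W^{1,\infty}$. The difference $\mathcal Q(V,\vartheta^2V)-\mathcal Q(\vartheta V,\vartheta V)$ is at most $C\varepsilon$ times the squared norm. So, by \eqref{korn1} and \eqref{sector}, the form $\mathcal Q(V,\vartheta^2W)$ is coercive for a small fixed $\varepsilon$. The Lax--Milgram theorem gives a unique solution in this space, and
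\[
\int\omega\vartheta^2(|V|^2+|V'|^2)\leq C\int\omega\vartheta^2\leq C\omega(a+1).
\]
The last step uses $\omega(y)\leq K\omega(a+1)(1+|y-a|)^{\log_2K}$.

Let $\sigma=\Pi e_n$ and $g=zV-f-i\Pi\xi$. Since $\AAA^{nn}$ is invertible,
\begin{equation}\label{affine}
V'=L_1(V,\sigma)+d_1,\qquad g=L_2(V,\sigma)+d_2,
\end{equation}
where $L_1,L_2$ are constant linear maps and $|L_i|+|d_i|\leq C$.

Fix $r\in(0,1)$ and let $a\geq r$. On $[a,a+1]$ we have $\omega\geq c_r\omega(a+1)$, so $V,V',\sigma,g$ are bounded by $C_r$ in $L^2(a,a+1)$. Since $(\omega\sigma)'=\omega g$, the embedding $W^{1,1}\subset L^\infty$ applied to $V$ and $\omega\sigma$ gives $|V|+|\sigma|\leq C_r$ on $[r,\infty)$.

On $(0,r)$, the pair $(V,\sigma)\in L^2(\omega\,\diff y)$ solves
\begin{equation}\label{volterra}
V=V(r)-\HH^*\big(L_1(V,\sigma)+d_1\big),\qquad\sigma=\HH\big(L_2(V,\sigma)+d_2\big),
\end{equation}
where $\HH^*g=\int_y^rg$. Since $\omega$ is nondecreasing, $\HH$ and $\HH^*$ both have norm at most $r$ on $L^\infty(0,r)$. They are adjoint with respect to $\omega\,\diff y$, so by Schur's test the same bound holds on $L^2(\omega\,\diff y)$. For a small fixed $r$, the right-hand side of \eqref{volterra} is a contraction in both spaces. The two fixed points coincide, and hence $|V|+|\sigma|\leq C(|V(r)|+1)\leq C$ on $(0,r)$. Now \eqref{affine} gives \eqref{ode-est}.
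\end{proof}

\subsection{Estimates on the half-space}

\begin{proposition}\label{pr:half}
Let $z\in\Lambda$, $t=1/|z|$, and let $G=(f,F)\in L^\infty\times X$ have bounded support in $\R^n_+$. There is $v\in W^{1,\infty}(\R^n_+)$, linear in $G$, such that
\begin{equation}\label{half}
\int_{\R^n_+}\omega\,\big[(zv-f)\cdot\phi+(\AAA Dv+F):D\phi\big]=0
\end{equation}
for all Lipschitz $\phi$ of bounded support, and
\begin{equation}\label{res-est}
t^{-1/2}\|v\|_\infty+\|Dv\|_t\leq C\|G\|_t .
\end{equation}
\end{proposition}

\begin{proof}
By dilation and linearity we may take $|z|=t=1$ and $\|G\|_t\leq1$. Let $\mathcal M(\xi):(f,F)\mapsto V$ be the operator of Proposition \ref{pr:ode}. Replacing $\xi$ by $\xi+\zeta$ in \eqref{ode} amounts to adding $i\AAA(V\otimes\zeta)$ to $F$ and $i\Pi\zeta$ to $f$. By a Neumann series, $\mathcal M(\xi+\zeta)$ is holomorphic for complex $|\zeta|\leq cR$ and still satisfies \eqref{ode-est}. By Cauchy's estimates, $\partial_\xi^\beta\mathcal M(\xi)$ satisfies \eqref{ode-est} with the extra factor $C_\beta R^{-|\beta|}$.

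Let $\Delta_j=\chi_j(-iD')$, $j\geq0$, be an inhomogeneous Littlewood--Paley decomposition in $x'$. Let $\tilde\Delta_j$ be slightly wider multipliers with $\tilde\Delta_j\Delta_j=\Delta_j$. Then $\|\tilde\Delta_jf\|_\infty\leq C$ and $\|\tilde\Delta_jF\|_\infty\leq C2^{-j\theta}$. Define $v_j$ by $\hat v_j=\chi_j\mathcal M(\xi)\hat G$. It solves \eqref{half} with data $\Delta_jG$.

The function $v_j$ is the convolution in $x'$ of $\tilde\Delta_jG$ with an operator-valued kernel. In the norms of \eqref{ode-est} with $R=2^j$, integration by parts in $\xi$ bounds this kernel by $C2^{j(n-1)}(1+2^j|x'|)^{-n}$. Together with Bernstein's inequality in $x'$, this gives
\begin{equation}\label{dyadic}
2^j\|v_j\|_\infty+\|Dv_j\|_\infty+2^{-j}\|D'Dv_j\|_\infty\leq C2^{-j\theta}.
\end{equation}
So $v=\sum v_j$ converges in $W^{1,\infty}$ and solves \eqref{half}. Since $\sum_j2^{-j\theta}\min(1,2^jh)\leq Ch^\theta$, \eqref{dyadic} shows that $Dv$ is $\theta$-H\"older in $x'$ and that $D'v$ is $\theta$-H\"older in all variables.

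It remains to treat $\partial_yv$ on $\{y>y_0\}$. Let $\Pi_j=\AAA Dv_j+\Delta_jF$. Since $\omega$ is constant in this region, $\partial_y(\Pi_je_n)=zv_j-\Delta_jf-\dv'\Pi_j$ there. Hence $|\Pi_je_n|+2^{-j}|D(\Pi_je_n)|\leq C2^{-j\theta}$, and $(\AAA Dv+F)e_n$ is $\theta$-H\"older on $\{y>y_0\}$. The same is true of $F$ and $D'v$. Inverting $\AAA^{nn}$ gives it for $\partial_yv$.
\end{proof}

\subsection{Estimates on $\Omega$}

\begin{proposition}\label{pr:res}
There is $T_0\in(0,1]$ with the following property. For $z\in\Lambda$ with $t=1/|z|\leq T_0$ and $G=(f,F)\in L^\infty\times X$, there is a unique $v=\mathcal R(z)G\in W^{1,\infty}(\Omega)$ such that
\begin{equation}\label{res}
z(v,\phi)+(\VV Dv+F,D\phi)=(f,\phi)\qquad\text{for all }\phi\in W^{1,\infty}(\Omega).
\end{equation}
It satisfies \eqref{res-est} and depends holomorphically on $z$.
\end{proposition}

\begin{proof}
Uniqueness follows by taking $\phi=\bar v$ and using \eqref{sector}.

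For small $r$, choose balls $B(x_i,r)$, $x_i\in\bar\Omega$, with overlap bounded independently of $r$, such that each $B(x_i,2r)\cap\bar\Omega$ lies in a chart. Choose smooth $\chi_i,\zeta_i$ supported in $B(x_i,r)$, with derivatives of order $l$ bounded by $Cr^{-l}$, such that $\sum\chi_i=1$ on $\bar\Omega$ and $\zeta_i=1$ near $\supp\chi_i$. Let $t\leq r^2$. For functions supported in $B(x_i,r)$, the norms $\|\cdot\|_t$ on $\Omega$ and in the chart are then equivalent. All constants below are independent of $r$ and $t$.

In the chart, let $\AAA_i=\AAA(x_i)$ and $\kappa=\mu/\mu(x_i)$. Let $v_i$ be given by Proposition \ref{pr:half} for the tensor $\AAA_i$ and the data $\kappa\chi_i(f,FB^T)$. Testing \eqref{half} with $\zeta_i\phi$, we find that $\zeta_iv_i$ solves \eqref{res} with data $\chi_iG+(f_i,F_i)$, where
\begin{align*}
\kappa f_i&=z(\kappa-1)\zeta_iv_i-(\AAA_iDv_i)D\zeta_i,\\
\kappa F_iB^T&=-\zeta_i(\kappa\AAA-\AAA_i)Dv_i-\kappa\AAA(v_i\otimes D\zeta_i).
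\end{align*}
We have $\|\zeta_i(\kappa-1)\|_t+\|\zeta_i(\kappa\AAA-\AAA_i)\|_t\leq Cr^\theta$ and $\|D\zeta_i\|_t\leq C/r$. Also, by \eqref{res-est},
\[
\|v_i\|_t\leq C(\|v_i\|_\infty+\sqrt t\|Dv_i\|_\infty)\leq C\sqrt t\,\|G\|_t .
\]
Since the overlap is bounded, $\mathcal EG=\sum_i(f_i,F_i)$ satisfies
\[
\|\mathcal EG\|_t\leq C\big(r^\theta+\sqrt t/r\big)\|G\|_t .
\]
Choose $r$ and then $T_0$ so that this factor is at most $1/2$. The function $\sum\zeta_iv_i$ satisfies \eqref{res-est} and solves \eqref{res} with data $G+\mathcal EG$. Applying the construction to $(I+\mathcal E)^{-1}G$ gives $v$. Holomorphy follows from the identity
\[
\mathcal R(z)G-\mathcal R(z')G=(z'-z)\mathcal R(z)\big(\mathcal R(z')G,0\big).\qedhere
\]
\end{proof}

\section{The Linearized Problem}\label{sec:lin}

For $T\leq T_0$ and $G=(f,F)$ depending on time, consider
\begin{equation}\label{lin}
(\partial_tv,\phi)+(\VV Dv+F,D\phi)=(f,\phi)\quad\text{for }\phi\in W^{1,\infty}(\Omega),\qquad v(0)=u_0 .
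\end{equation}

\begin{proposition}\label{pr:lin}
Let $u_0\in L^\infty$ and $G\in Y_0$. Problem \eqref{lin} has a unique solution $v\in C([0,T];L^2_{\rho_0})\cap C^1((0,T];C(\bar\Omega))$ with $Dv\in Y_{1/2}$. It has the form $v=\mathcal Su_0+\mathcal LG$, where, uniformly in $T$ and $t\in(0,T]$,
\begin{align}
\|\mathcal Su_0\|_\infty+t\|\partial_t\mathcal Su_0\|_\infty+\|D\mathcal Su_0\|_{Y_{1/2}}&\leq C\|u_0\|_\infty,\label{S}\\
t^{-1/2}\|\mathcal LG\|_\infty+t^{1/2}\|\partial_t\mathcal LG\|_\infty+\|D\mathcal LG\|_{Y_0}&\leq C\|G\|_{Y_0}.\label{L}
\end{align}
\end{proposition}

\begin{proof}
Uniqueness follows by testing with $v$.

\emph{Step 1: data independent of time.} Let $\mathcal C_t$ be the upward oriented contour formed by the arc $|z|=2/t$, $|\arg z|\leq2\pi/3$, and the two rays $\arg z=\pm2\pi/3$, $|z|\geq2/t$. Put
\[
E(t)=\frac1{2\pi i}\int_{\mathcal C_t}e^{zt}\,\mathcal R(z)\,\frac{\diff z}z .
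\]
On $\mathcal C_t$, \eqref{res-est} and \eqref{compare} give $t^{-1/2}\|\mathcal R(z)G\|_\infty+\|D\mathcal R(z)G\|_t\leq C(t|z|)^{\theta/2}\|G\|_t$. By Cauchy's theorem the contour may be kept fixed when differentiating in $t$. Hence
\begin{equation}\label{E}
t^{-1/2}\|E^{(l)}(t)G\|_\infty+\|DE^{(l)}(t)G\|_t\leq Ct^{-l}\|G\|_t,\qquad l=0,1,2 .
\end{equation}
By \eqref{res}, $E(t)G$ solves \eqref{lin} with constant data $G$ and zero initial value. Consequently $E'(t)G$ solves the homogeneous equation.

Define $\mathcal Su_0=E'(t)(u_0,0)$. Then \eqref{S} follows from \eqref{E}. Let $H^1_{\rho_0}$ be the closure of $W^{1,\infty}(\Omega)$ in the norm $((v,v)+(Dv,Dv))^{1/2}$. By \eqref{korn2}, the form $(\VV Dv,D\phi)$ is closed on $H^1_{\rho_0}$, and it defines a nonnegative self-adjoint operator $L$ in $L^2_{\rho_0}$. Since $\mathcal R(z)(u_0,0)=(z+L)^{-1}u_0$, we have $\mathcal Su_0=e^{-tL}u_0$, which tends to $u_0$ in $L^2_{\rho_0}$.

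\emph{Step 2: Duhamel's formula.} Let $\|G\|_{Y_0}\leq1$ and $v=\mathcal LG=\int_0^tE'(t-s)G(s)\,\diff s$. Fix $t$ and put $\tilde G(s)=G(s)-G(t)$. Then
\begin{equation}\label{Gtilde}
\|\tilde G(s)\|_{t-s}\leq
\begin{cases}
((t-s)/t)^{3/4},&t/2\leq s<t,\\
C(t/s)^{1/2},&0<s<t/2,
\end{cases}
\end{equation}
and
\begin{equation}\label{duh}
\begin{aligned}
v(t)&=E(t)G(t)+\int_0^tE'(t-s)\tilde G(s)\,\diff s,\\
\partial_tv(t)&=E'(t)G(t)+\int_0^tE''(t-s)\tilde G(s)\,\diff s .
\end{aligned}
\end{equation}
To obtain the second formula, differentiate $\int_0^{t-\varepsilon}E'(t-s)G(s)\,\diff s$. The extra term $E'(\varepsilon)\tilde G(t-\varepsilon)$ is $O(\varepsilon^{1/4})$ in $C(\bar\Omega)$, locally uniformly in $t>0$. This also shows that $\partial_tv$ is continuous. By \eqref{duh} and Step 1, $v$ solves \eqref{lin}.

Now insert \eqref{E} and \eqref{Gtilde} in \eqref{duh} and use \eqref{compare}. At $s=t$ the integrands for $\partial_tv$ and $Dv$ behave at worst like $(t-s)^{-3/4}$ and $(t-s)^{-1/4-\theta/2}$, which are integrable. We get
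\[
t^{-1/2}\|v\|_\infty+t^{1/2}\|\partial_tv\|_\infty+\|Dv\|_t\leq C .
\]

\emph{Step 3: increments.} It remains to prove $\|Dv(t)-Dv(t-h)\|_h\leq C(h/t)^{3/4}$, and we may assume $h\leq t/8$. For $\tau\in\{t,t-h\}$, write $v(\tau)=I_1+I_2+I_3+I_4$ with
\begin{gather*}
I_1=E(\tau)G(t),\qquad I_2=\int_0^{t-2h}E'(\tau-s)\tilde G(s)\,\diff s,\\
I_3=E(\tau-t+2h)\tilde G(\tau),\qquad I_4=\int_{t-2h}^\tau E'(\tau-s)(G(s)-G(\tau))\,\diff s .
\end{gather*}
In the norm $\|\cdot\|_h$, the increment of $DI_1$ is at most $Ch/t$, and that of $DI_2$ is at most
\[
C\int_0^{t-2h}\frac h{(t-s)^2}\|\tilde G(s)\|_{t-s}\,\diff s\leq C(h/t)^{3/4}.
\]
The term $I_3$ vanishes for $\tau=t$, and $\|DI_3\|_h\leq C(h/t)^{3/4}$ for $\tau=t-h$. Finally,
\[
\|DI_4\|_h\leq C\int_0^{2h}(h/s)^{\theta/2}s^{-1}(s/t)^{3/4}\,\diff s\leq C(h/t)^{3/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:1}: Existence}\label{sec:ex}

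\subsection{The contraction}
Let $M=C_0(1+\|u_0\|_\infty)$, where $C_0\geq1$ is at least the constant in \eqref{S}. Let $M\sqrt T=c_1$, with $c_1$ small. Suppose that $P,\tilde P$ have norm at most $3M$ in $Y_{1/2}$. By \eqref{Y}, their time integrals $H,\tilde H$ have norm at most $CM$ in $Y_{-1/2}$ and at most $Cc_1$ in $Y_0$. So the power series of $\mathcal A$ and $\mathcal B$ converge in the Banach algebra $Y_0$. By \eqref{Y},
\[
\|\mathcal A(H)-\mathcal A(\tilde H)\|_{Y_{-1/2}}+\|\mathcal B(H)-\mathcal B(\tilde H)\|_{Y_{-1/2}}\leq C\|P-\tilde P\|_{Y_{1/2}} .
\]
Since $\mathcal A(0)=0$ and $\rho_0^{\gamma-1}\in X$, we obtain from \eqref{F}
\begin{equation}\label{nonlin}
\|\FF(P)\|_{Y_0}\leq CM^2,\qquad\|\FF(P)-\FF(\tilde P)\|_{Y_0}\leq CM\|P-\tilde P\|_{Y_{1/2}} .
\end{equation}
By \eqref{L} and \eqref{Y}, $\|D\mathcal LG\|_{Y_{1/2}}\leq C\sqrt T\|G\|_{Y_0}$. For $c_1$ small, the map
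\[
P\mapsto D\mathcal Su_0+D\mathcal L(0,\FF(P))
\]
therefore sends the ball of radius $2M$ in $Y_{1/2}$ into itself and has Lipschitz constant $Cc_1\leq1/2$. Let $P$ be its fixed point and put $v=\mathcal Su_0+\mathcal L(0,\FF(P))$. Then $Dv=P$ and $|H|\leq Cc_1$, so $v$ is a solution in the sense of Definition \ref{def}.

Estimate \eqref{bound} follows from \eqref{S}, \eqref{L} and \eqref{nonlin}. For two data, use the larger $M$ and the smaller $T$. The contraction estimate gives $\|Dv-D\tilde v\|_{Y_{1/2}}\leq C\|u_0-\tilde u_0\|_\infty$, and the same three inequalities then give the asserted Lipschitz dependence.

If $u_0\in C^{1,\theta}(\bar\Omega)$, uniqueness for \eqref{lin} gives $v=u_0+\mathcal L(0,\VV Du_0+\FF(P))$. Hence
\begin{equation}\label{smooth-data}
Dv\in Y_0,\qquad\|\partial_tv\|_\infty\leq C_{u_0}t^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{th:5}}
Since $|D\eta-I|\leq Cc_1$ and $\Omega$ is a Lipschitz domain, $\eta(t)$ is bi-Lipschitz on $\bar\Omega$ for $c_1$ small. Together with \eqref{doubling}, this gives the bounds on $\rho$. Since $[D\eta(t)]<\infty$, the map $\eta(t)$ is uniformly $C^{1,\theta}$ on almost every level set of $\varphi$ near $\Gamma$, and hence on $\Gamma$. The mass equation follows from $\rho\circ\eta=\rho_0/J$. The momentum equation follows by testing \eqref{lin} with $\phi(\eta(x,t),t)$, for smooth $\phi$, and changing variables. The last assertion is Theorem \ref{th:2} in Eulerian variables, since $N\circ\eta$ is parallel to $A^T\nabla\varphi$. \qed

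\section{Proof of Theorem \ref{th:1}: Uniqueness}\label{sec:un}

Let $v$ be the solution just constructed, let $\tilde v$ be any solution with the same data, and set $w=v-\tilde v$. Constants here may depend on both solutions. We have
\begin{gather*}
\Sigma-\tilde\Sigma=(\VV+\mathcal A(H))Dw+\mathcal N,\\
\mathcal N=(\mathcal A(H)-\mathcal A(\tilde H))D\tilde v-\rho_0^{\gamma-1}(\mathcal B(H)-\mathcal B(\tilde H)).
\end{gather*}
By \eqref{class},
\begin{equation}\label{N}
|\mathcal N|^2\leq\frac Ct|H-\tilde H|^2\leq C\min\Big(1,\int_0^t|Dw|^2\,\diff s\Big).
\end{equation}
For $\varepsilon>0$ we have $w\in L^2(\varepsilon,T;H^1_{\rho_0})$, and $\partial_tw$ belongs to the dual space. So the energy identity holds on $[\varepsilon,T]$. Using \eqref{korn2} and the smallness of $\mathcal A(H)$, which is ensured by the choice of $c_1$, we get
\[
\frac{\diff}{\diff t}(w,w)+c(Dw,Dw)\leq C(w,w)+C(\mathcal N,\mathcal N).
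\]
Integrate and let $\varepsilon\to0$. By the first bound in \eqref{N}, the quantity $e(t)=(w,w)+\int_0^t(Dw,Dw)\,\diff s$ is bounded. By the second, $e(t)\leq C\int_0^te\,\diff s$. Hence $w=0$. \qed

\section{Proof of Theorem \ref{th:2}: Regularity}\label{sec:reg}

Take $y_0$ so small that $\{\varphi\leq2y_0\}$ is covered by $C^3$ charts $(x',\varphi)$ whose ranges have the form $B'\times[0,3y_0)$, with $B'$ a ball. Write $\rho_0=\tilde m\,\omega(\varphi)$, where $\omega$ is smooth on $(0,\infty)$, equals $y^\alpha$ near $0$ and is constant for $y\geq y_0$. Then $\tilde m\in C^2(\bar\Omega)$. Let $v$ be the solution of Section \ref{sec:ex}. It satisfies \eqref{smooth-data}. We write $C'$ for constants that may depend on $u_0$ and on the additional regularity.

\subsection{Tangential derivatives}
Let $Z\in C^2(\bar\Omega)$ be a vector field with $Z\cdot\nabla\varphi=0$ on $\{\varphi\leq y_0\}$. Its flow $\Psi_h$ preserves $\Omega$ and $\psi$. Put
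\[
v^h=v\circ\Psi_h,\qquad\Sigma^h=(\Sigma\circ\Psi_h)(D\Psi_h)^{-T},\qquad q=\frac{\tilde m\circ\Psi_h}{\tilde m}\det D\Psi_h .
\]
Testing the equation for $v$ with $(\phi/q)\circ\Psi_h^{-1}$ gives
\[
(\partial_tv^h,\phi)+(\Sigma^h,D\phi)=(\Sigma^h\nabla\log q,\phi).
\]
The functions $D\Psi_h-I$ and $\log q$ are $O(h)$ in $C^1$, and $\rho_0^{\gamma-1}\circ\Psi_h-\rho_0^{\gamma-1}$ is $O(h)$ in $X$. Let $P^h=(Dv)\circ\Psi_h$. Since $Dv,\Sigma\in Y_0$, the three quantities
\[
Dv^h-P^h,\qquad\Sigma^h-\VV Dv^h-\FF(P^h),\qquad(\Sigma^h\nabla\log q,0)
\]
are $O(h)$ in $Y_0$. Moreover $\|u_0\circ\Psi_h-u_0\|_\infty\leq C'|h|$, and $\|P^h\|_{Y_{1/2}}\leq3M$ for small $h$. Proposition \ref{pr:lin} applied to $v^h-v$, together with \eqref{nonlin}, yields
\[
\|P^h-Dv\|_{Y_{1/2}}\leq C'|h|+\tfrac12\|P^h-Dv\|_{Y_{1/2}} .
\]
Dividing by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{tang}
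\|(Z\cdot\nabla)Dv(t)\|_t\leq C't^{-1/2}.
\end{equation}
Fields $Z$ supported in $\{\varphi>y_0\}$ show that $D^2v$ is continuous in that region for $t>0$.

\subsection{Normal derivatives}
We now work in a boundary chart, shrinking it when necessary. By \eqref{tang}, $Dv$ is $C^{1,\theta}$ in $x'$ with norm at most $C't^{-1/2}$. Write $\rho_0\,\diff x=\mu\,y^\alpha\diff x'\diff y$, with $\mu\in C^2$, and put $\Pi=\mu\Sigma B^T$ and $\sigma=\Pi e_n$. The weak equation gives
\[
y^\alpha\sigma=\int_0^yr^\alpha g(x',r)\,\diff r,\qquad g=\mu\,\partial_tv-\dv'\Pi,\qquad|g|\leq C't^{-1/2}.
\]
Therefore
\begin{equation}\label{normal}
\sigma|_{y=0}=0,\qquad\partial_y\sigma=g-\alpha\int_0^1r^\alpha g(x',ry)\,\diff r .
\end{equation}
Thus $\sigma$ and $D'v$ are bounded, and they are Lipschitz in $(x',y)$ with constant $C't^{-1/2}$.

The flux $\sigma$ is affine in $\partial_yv$, with a positive definite coefficient by \eqref{visc}. Solving for $\partial_yv$, we see that $p=\partial_y\eta$ satisfies an ordinary differential equation
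\begin{equation}\label{p-ode}
\partial_tp=\partial_yv=\mathcal G(x',y,p,D'\eta,D'v,\sigma).
\end{equation}
The function $\mathcal G$ is $C^1$, because $\alpha(\gamma-1)\geq1$ gives $\rho_0^{\gamma-1}\in C^1(\bar\Omega)$. Since $t^{-1/2}$ is integrable, Gronwall's inequality shows that $p$ is Lipschitz in $(x',y)$. By \eqref{p-ode}, so is $Dv(t)$ for $t>0$. As $Dv\in Y_0$, it follows that $Dv$ is jointly continuous for $t>0$.

By \eqref{tang}, the tangential difference quotients of $Dv$ converge locally uniformly for $t>0$, up to $y=0$. So $D'Dv$ is continuous. Hence $g$ and $D'\sigma$ are continuous, and by \eqref{normal} so is $\partial_y\sigma$. Thus $D'v$ and $\sigma$ are $C^1$ in $(x',y)$, with derivatives bounded by $C't^{-1/2}$. Differentiable dependence on parameters in \eqref{p-ode} shows that $p$, and then $\partial_yv$, have continuous first derivatives in $(x',y)$ for $t>0$. This proves the continuity of $D^2v$. The continuity of $\partial_tv$ is part of Proposition \ref{pr:lin}.

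Finally, $\sigma=0$ and $\rho_0=0$ on $\Gamma$, which gives the boundary condition. \qed

\section{Proof of Theorem \ref{th:3}: Necessity}\label{sec:sharp}

From now on $\VV P=P+P^T$, and $\omega$ need not be doubling.

\subsection{An identity for the flux}\label{sub:flux}
Near a boundary point at which $\varphi$ and $m$ are smooth, let $\nu=\nabla\varphi/|\nabla\varphi|^2$. The flow of $\nu$ gives coordinates $(s,y)\in B'\times[0,y_1)$, with $B'\subset\R^{n-1}$ a ball about $0$, in which $y=\varphi$ and $\partial_yx=\nu$. Let $\tau=\partial_{s_1}x$. For any Lipschitz field $w$,
\begin{equation}\label{strain}
\nu\cdot2\DD(w)\nu=2\nu\cdot\partial_yw,\qquad\tau\cdot2\DD(w)\nu=\tau\cdot\partial_yw+\nu\cdot\partial_{s_1}w .
\end{equation}
For $z\geq1$, a bar now denotes the time average $\bar g=z\int_0^Te^{-zt}g\,\diff t$.

\begin{lemma}\label{le:flux}
Let $v$ be a solution on $[0,T]$ and $\mathbf e\in\{\nu,\tau\}$. In the sense of distributions in $(s,y)$,
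\begin{equation}\label{flux}
\mathbf e\cdot\bar\Sigma\nu=\HH\big(z|\nu|^2\,\mathbf e\cdot(\bar v-u_0)+f_{\mathbf e}\big)+\dv_s\HH F_{\mathbf e},
\end{equation}
where $|f_{\mathbf e}|+|F_{\mathbf e}|\leq C(\|\bar\Sigma\|_\infty+M/T)$.
\end{lemma}

\begin{proof}
From \eqref{weak},
\[
\big(z(\bar v-u_0)+ze^{-zT}v(T),\phi\big)+(\bar\Sigma,D\phi)=0 .
\]
Write $\rho_0\,\diff x=\mu\,\omega\,\diff s\,\diff y$ and take $\phi=\chi|\nu|^2\mathbf e/\mu$ with a scalar function $\chi$. Since $|\nu|^2\nabla\varphi=\nu$, we obtain
\[
\iint\omega\Big[\big(z|\nu|^2\mathbf e\cdot(\bar v-u_0)+f_{\mathbf e}\big)\chi+(\mathbf e\cdot\bar\Sigma\nu)\,\partial_y\chi-F_{\mathbf e}\cdot\nabla_s\chi\Big]\diff s\,\diff y=0,
\]
with $f_{\mathbf e},F_{\mathbf e}$ bounded as stated. Now take $\chi=\int_y^{y_1}\omega^{-1}\chi_0\,\diff y'$ with $\chi_0\in C_c^\infty(B'\times(0,y_1))$, and use Fubini's theorem.
\end{proof}

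\subsection{A necessary condition on the data}
For integers $M\geq1$, let $\mathcal U_M$ be the set of $u_0\in C(\bar\Omega)$ having a solution on $[0,1/M]$ that satisfies \eqref{class}. Every $u_0$ with a local solution belongs to some $\mathcal U_M$. It suffices to show that $\mathcal U_M$ is nowhere dense.

By \eqref{flat}, there are $b_j\to0$ such that $k_j=(\int_0^{b_j}\ell)^{-1/2}$ satisfies $k_jb_j\to\infty$. For small $\delta>0$, fix a smooth $\zeta\geq0$ supported in $\{|s|<\delta\}$ with $\int\zeta=1$, and put
\[
\langle g\rangle(y)=\int\zeta(s)\,e^{-ik_js_1}g(s,y)\,\diff s .
\]

\begin{proposition}\label{pr:nec}
Given $M$ and $a\in(0,1)$, there is $\delta>0$ such that, for all large $j$, no $u_0\in\mathcal U_M$ satisfies $\re\langle u_0\cdot\nu\rangle\geq a$ on $(0,\delta)$.
\end{proposition}

\begin{proof}
Suppose that such a $u_0$ exists. Write $k=k_j$ and $b=b_j$, and take $z=(k/\delta)^2$. Constants may depend on $M$, but they depend on $\delta$ only when indicated. We assume $k\geq1+\|\nabla\zeta\|_{L^1}$.

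By \eqref{class} and \eqref{Fbound}, we have $|\bar v|+|u_0|\leq C$, $|\bar\Sigma|\leq C\sqrt z$ and $\bar\Sigma=2\DD(\bar v)+O(1)$. Let $V_{\mathbf e}=\langle\bar v\cdot\mathbf e\rangle$ and $\sigma_{\mathbf e}=\langle\mathbf e\cdot\bar\Sigma\nu\rangle$. By \eqref{strain},
\begin{equation}\label{sig}
\sigma_\nu=2V_\nu'+O(1),\qquad\sigma_\tau=V_\tau'+ikV_\nu+O_\delta(1).
\end{equation}
Note that $k\sqrt z=\delta z$, and that $|\nu|^2=c_0+O(\delta)$ for $|s|,y<\delta$, with a constant $c_0>0$. So Lemma \ref{le:flux} gives $\sigma_{\mathbf e}=\HH g_{\mathbf e}$ on $(0,\delta)$, where
\begin{equation}\label{g}
|g_\tau|\leq Cz,\qquad g_\nu=c_0z\big(V_\nu-\langle u_0\cdot\nu\rangle+O(\delta)\big).
\end{equation}

\emph{The tangential equation makes $V_\nu$ small.} We have $|\sigma_\tau|\leq Cz\ell$. Integrating the second identity in \eqref{sig} over $(0,b)$ and using $|V_\tau|\leq C$, we get
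\begin{equation}\label{small}
\Big|\frac1b\int_0^bV_\nu\,\diff y\Big|\leq C_\delta\Big(\frac1{kb}+\frac kb\int_0^b\ell\,\diff y+\frac1k\Big)\leq\frac{C_\delta}{kb}.
\end{equation}

\emph{The normal equation keeps $V_\nu$ large.} Let
\[
U(y)=\tfrac34a-\re V_\nu(0)-\tfrac12\int_0^y\re\sigma_\nu,\qquad Q(y)=-\int_0^y\omega\re g_\nu .
\]
By \eqref{sig}, $U=\frac34a-\re V_\nu+O(\delta)$ on $(0,\delta)$. Fix $\delta$ so small that this error and the error $O(\delta)$ in \eqref{g} are each at most $a/8$. Then
\[
2\omega U'=Q,\qquad Q'\geq c_0z\,\omega U,\qquad Q(0)=0,\qquad|U|\leq C .
\]
We claim that $U\leq a/4$ on $[0,\delta/2]$ for large $j$. Otherwise, let $y_*$ be a point where $U$ attains its maximum over $[0,\delta/2]$. Then $Q(y_*)\geq0$, since $Q$ is continuous and $Q(y_*)<0$ would make $U$ larger just to the left of $y_*$. From $y_*$ onwards, $Q$ and $U$ are therefore nondecreasing, and $Q(y)\geq\frac14c_0za\int_{\delta/2}^y\omega$ for $y\geq\delta/2$. This gives $U(\delta)\geq c_\delta za$, which is impossible for large $j$.

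Thus $\re V_\nu\geq a/4$ on $[0,\delta/2]$. Since $kb\to\infty$, this contradicts \eqref{small}.
\end{proof}

\subsection{Conclusion}
Let $u_0\in C(\bar\Omega)$ and $a\in(0,1)$. Put
\[
u_j=u_0+4a\cos(k_js_1)\,\chi\,\nu/|\nu|^2,
\]
where $\chi$ is a fixed cutoff in the chart, equal to $1$ near $(s,y)=0$. Then $\|u_j-u_0\|_\infty\leq Ca$. By the Riemann--Lebesgue lemma and uniform continuity, $\langle u_j\cdot\nu\rangle\to2a$ uniformly on $(0,\delta)$. By Proposition \ref{pr:nec}, the ball of radius $a/(2\sup|\nu|)$ about $u_j$ is disjoint from $\mathcal U_M$ for large $j$. As $a$ is arbitrary, $\mathcal U_M$ is nowhere dense. \qed

\section{Proof of Theorem \ref{th:4}: Nonexistence for Smooth Data}\label{sec:smooth}

\subsection{The data}
Here $\omega(y)=\exp(-e^{1/y})$ near $0$. This profile is log-concave, so $\ell$ is nondecreasing near $0$. By l'H\^opital's rule,
\begin{equation}\label{ell}
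\ell(y)=(1+o(1))\,y^2e^{-1/y}\qquad\text{as }y\to0 .
\end{equation}
The coordinates of Subsection \ref{sub:flux} can be taken as
\[
x=e^s(\cos y,\sin y),\qquad\tau=x,\qquad\nu=(-x_2,x_1),
\]
for $|s|<3s_0\leq1$ and $0\leq y<y_1$. Let $b_j=2^{-j}$ and $k_j=8^j$. Fix $0\leq\beta\in C_c^\infty(0,1)$ with $\int\beta=1$, and $\chi_1\in C_c^\infty(-3s_0,3s_0)$ equal to $1$ on $[-2s_0,2s_0]$. For a large $j_0$, set
\begin{equation}\label{u0}
u_0=\chi_1(s)\,g(s,y)\frac x{|x|^2},\qquad g=\sum_{j\geq j_0}2^{-j^2}\cos(k_js)\,\beta\big(k_j(b_j-y)\big).
\end{equation}
The $j$th term is supported in the strip $b_j-k_j^{-1}<y<b_j$, and its $C^l$ norm is at most $C_l2^{-j^2}8^{jl}$. So $u_0$ is smooth and vanishes to infinite order on $\Gamma$.

Suppose that $v$ is a solution on $[0,T]$ with initial velocity $\lambda u_0$ and with $Dv$ bounded. Constants below may depend on $v$, $T$ and $\lambda$, but not on $j$. For large $j$ put
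\[
b=b_j,\qquad k=k_j=b^{-3},\qquad\Theta=\sqrt k\,b=b^{-1/2},\qquad z=e^{-\Theta/2}/\ell(b).
\]
Then $\log k\ll\Theta\ll1/b$ and $z=e^{(1+o(1))/b}$. By \eqref{ell},
\begin{equation}\label{sizes}
z\ell^2+\ell+z^{-1}+\omega\leq e^{-1/(4b)}\ \text{ on }(0,\tfrac32b),\qquad\int_0^{3b/2}z\ell\,\diff y\geq\frac1b .
\end{equation}
We work in the rectangle $\mathcal O=(-2s_0,2s_0)\times(0,\frac32b)$.

\subsection{The reduced system}
Write $\bar v=W\tau+U\nu$. The functions $U,W$ are bounded and Lipschitz, uniformly in $j$. Since $\partial_y\tau=\nu$, $\partial_y\nu=-\tau$, $\partial_s\tau=\tau$ and $\partial_s\nu=\nu$, \eqref{strain} gives
\[
\nu\cdot2\DD(\bar v)\nu=2e^{2s}(U_y+W),\qquad\tau\cdot2\DD(\bar v)\nu=e^{2s}(W_y+U_s).
\]
Now $|H|\leq Ct$, so \eqref{Fbound} gives $\bar\Sigma=2\DD(\bar v)+O(z^{-1}+\omega)$. For Lipschitz $f$, integration by parts gives
\[
|\HH f-\ell f|=|\HH(\ell f_y)|\leq\ell^2\|f_y\|_\infty .
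\]
Let $\epsilon(s,y)=ze^{2s}\ell(y)$. Lemma \ref{le:flux} and \eqref{sizes} yield, in $\mathcal O$,
\begin{equation}\label{red}
\begin{aligned}
U_y+W-\tfrac12\epsilon U&=E_1,\\
W_y+U_s-\epsilon W&=-\lambda z\ell g+E_2,
\end{aligned}
\end{equation}
where $E_i=E_i^0+\partial_sE_i^1$ and $|E_i^0|+|E_i^1|\leq Ce^{-1/(4b)}$. Where $\epsilon$ is negligible, this is the heat equation $U_s=U_{yy}$.

\subsection{A solution of the adjoint system}

\begin{lemma}\label{le:adj}
For large $j$, the system
\begin{equation}\label{adj}
P_y=-\tfrac12\epsilon P-Q_s,\qquad Q_y=-\epsilon Q+P,\qquad(P,Q)|_{y=0}=\big(0,e^{-iks-s^2/b}\big)
\end{equation}
has a smooth solution in $\bar{\mathcal O}$ with
\begin{equation}\label{adj-est}
|P|+|Q|+|P_s|+|Q_s|\leq Ck^2\exp\Big(\frac{11}{10}\sqrt k\,y-\frac{s^2}b-c\int_0^yz\ell\Big).
\end{equation}
\end{lemma}

\begin{proof}
We look for $(P,Q)=e^{-iks}\sum_{l\geq0}(p_l,q_l)$. With $e(y,y')=\exp(-\frac12\int_{y'}^y\epsilon)$, define
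\begin{gather*}
q_0=e(y,0)^2e^{-s^2/b},\\
p_l=\int_0^ye(y,y')\,(ik-\partial_s)q_l\,\diff y',\qquad q_{l+1}=\int_0^ye(y,y')^2p_l\,\diff y' .
\end{gather*}
These functions are entire in $s$. Fix a real $s$ with $|s|\leq2s_0$. On the complex disc of radius $2b$ about $s$, the Gaussian has modulus at most $Ce^{-s^2/b}$, and $|e(y,y')|\leq\exp(-c\int_{y'}^yz\ell)$.

The definition of $p_l$ involves $l+1$ derivatives in $s$. Apply Cauchy's estimate to each of them, reducing the radius by $b/(l+1)$ each time. On the disc of radius $b$ we get
\[
|q_l|\leq\frac{\kappa_l^l\,y^{2l}}{(2l)!}\,Z,\qquad|p_l|\leq\frac{\kappa_l^{l+1}y^{2l+1}}{(2l+1)!}\,Z,\qquad\kappa_l=k+\frac{l+1}b,
\]
where $Z=C\exp(-s^2/b-c\int_0^yz\ell)$.

If $l+1\leq kb/5$, then $\kappa_l\leq\frac65k$. Since $\sqrt{6/5}<11/10$, these terms sum to at most $C\sqrt k\,e^{\frac{11}{10}\sqrt ky}Z$. If $l+1>kb/5$, then $\kappa_l\leq6(l+1)/b$, and $|p_l|+|q_l|\leq C(Cb)^lZ$ because $y\leq\frac32b$. So the series converge uniformly on the disc and solve \eqref{adj}. One more application of Cauchy's estimate gives \eqref{adj-est}.
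\end{proof}

\subsection{The contradiction}
Fix $\chi\in C_c^\infty(-2s_0,2s_0)$ with $\chi=1$ on $[-s_0,s_0]$, and let
\[
\mathcal I=\iint_{\mathcal O}\chi\,z\ell\,g\,Q\,\diff s\,\diff y .
\]

\emph{Upper bound.} From \eqref{red} and \eqref{adj},
\[
(UP+WQ)_y+(UQ)_s=E_1P+E_2Q-\lambda z\ell gQ .
\]
Multiply by $\chi$ and integrate over $\mathcal O$. The boundary term at $y=0$ is bounded. By \eqref{sizes} and \eqref{adj-est}, the boundary term at $y=\frac32b$, the term containing $\chi'$, and the terms containing $E_1,E_2$ are all at most $Ck^2e^{2\Theta-c/b}$, which tends to $0$. Hence
\begin{equation}\label{upper}
|\mathcal I|\leq C .
\end{equation}

\emph{Lower bound.} The strips in \eqref{u0} with index less than $j$ do not meet $\mathcal O$. Those with index greater than $j$ lie in $\{y\leq b/2\}$, where $z\ell\leq e^{-1/(2b)}$, so they contribute $o(1)$ to $\mathcal I$. Let
\[
Q_\pm(y)=\int\chi e^{\pm iks}Q\,\diff s,\qquad P_\pm(y)=\int\chi e^{\pm iks}P\,\diff s .
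\]
Then
\begin{equation}\label{I}
\mathcal I=2^{-j^2-1}\int z\ell(y)\,\beta(k(b-y))\,(Q_++Q_-)\,\diff y+o(1).
\end{equation}
For $y\leq b$ we have $\epsilon\leq Ce^{-\Theta/2}$. So \eqref{adj} and \eqref{adj-est} give
\[
|Q_\pm'-P_\pm|+|P_\pm'\mp ikQ_\pm|\leq Ck^2\exp\Big(\frac{11}{10}\sqrt k\,y-\frac\Theta2\Big),\qquad P_\pm(0)=0 .
\]
By Duhamel's formula,
\[
Q_\pm(y)=Q_\pm(0)\cosh\big(\sqrt{\pm ik}\,y\big)+O\big(k^2e^{3\Theta/5}\big)\qquad\text{for }y\leq b .
\]
Here $Q_+(0)=(1+o(1))\sqrt{\pi b}$, and one integration by parts gives $Q_-(0)=O(1/k)=o(\sqrt b)$. On the strip $b-1/k<y<b$ we have, uniformly,
\[
z\ell=(1+o(1))e^{-\Theta/2},\qquad\cosh\big(\sqrt{\pm ik}\,y\big)=\big(\tfrac12+o(1)\big)e^{(1\pm i)\Theta/\sqrt2}.
\]
Since $1/\sqrt2>3/5$, the main term of $Q_+$ dominates in \eqref{I}, and
\[
|\mathcal I|\geq c\,2^{-j^2}k^{-1}\sqrt b\,\exp\Big(\Big(\frac1{\sqrt2}-\frac12\Big)\Theta\Big)-o(1).
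\]
As $\Theta=2^{j/2}$, the right-hand side tends to infinity. This contradicts \eqref{upper} and proves Theorem \ref{th:4}. \qed

\end{document}
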